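\documentclass[11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\sm}{\setminus}

\title{The sharp bound on the independence ratio for every ratio\\ of clique number to maximum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for every integer $k\ge2$, every graph with $n$ vertices, independence number $\al$, clique number $\om$ and maximum degree $\Delta$ satisfies
\[
\frac n\al\le\max\Big\{\frac{3k-1}{2k}\,\om,\ \frac{3k+2}{4k+2}\,(\Delta+1)\Big\}.
\]
The same inequality for $k=1$ is the recent theorem of Hou and Wang that settled a conjecture of Brandt. The new inequalities are sharp. They complete the determination of the best bound on $n/(\al(\Delta+1))$ in terms of $\om/(\Delta+1)$. As a consequence we determine the independence profile $\delta_\al(K_r,\ell)$ for all odd $r$ and all $\ell\ge r-1$, which answers a question of Hou and Wang for odd cliques.
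\end{abstract}

\section{Introduction}

\subsection*{Known results}

Let $G$ be a graph with $n\ge 1$ vertices, independence number $\al$, clique number $\om$ and maximum degree $\Delta$. Fajtlowicz \cite{F78} proved that
\begin{equation}\label{eq:F}
n/\al\le(\om+\Delta+1)/2,
\end{equation}
and studied the cases of equality in \cite{F84}. Recently Hou and Wang \cite{HW} proved that
\begin{equation}\label{eq:HW}
n/\al\le\max\{\om,\ \tfrac56(\Delta+1)\}.
\end{equation}
This settled a conjecture of Brandt \cite{B01}. As recorded in \cite{HW}, special cases were due to Brandt, to Lyle, and to Cranston and Rabern.

Put $x=\om/(\Delta+1)$. As a bound on $n/(\al(\Delta+1))$ in terms of $x$, inequality \eqref{eq:HW} is best possible for $x\ge2/3$. Inequality \eqref{eq:F} is best possible for $x\le1/2$, by constructions of Brandt \cite{B10}. For $1/2<x<2/3$, the best general bound that we know of in the literature is \eqref{eq:F}.

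\subsection*{New results}

We close this gap by showing that \eqref{eq:HW} is the first of an infinite sequence of sharp inequalities.

\begin{thm}\label{thm:main}
For every integer $k\ge2$ and every graph $G$ on $n\ge 1$ vertices,
\[
\frac n{\al(G)}\le\max\Big\{\frac{3k-1}{2k}\,\om(G),\ \frac{3k+2}{4k+2}\,(\Delta(G)+1)\Big\}.
\]
\end{thm}

For $0<x\le1$, let $f(x)$ be the least constant such that $n/\al\le f(x)D$ for every real $D$ and every graph with $\Delta+1\le D$ and $\om\le xD$.

\begin{cor}\label{cor:f}
We have $f(x)=(1+x)/2$ for $0<x\le1/2$, and for every integer $k\ge1$,
\[
f(x)=\max\Big\{\frac{3k-1}{2k}\,x,\ \frac{3k+2}{4k+2}\Big\}
\qquad\text{for}\quad\frac{k+1}{2k+1}\le x\le\frac k{2k-1}.
\]
\end{cor}

This is strictly better than both \eqref{eq:F} and \eqref{eq:HW} for all $x\in(1/2,2/3)$ other than the points $k/(2k-1)$, where \eqref{eq:F} is attained. For example, if $\om=16$ and $\Delta=24$, then \eqref{eq:HW} gives $n/\al\le20\frac56$ and \eqref{eq:F} gives $n/\al\le20\frac12$. Theorem~\ref{thm:main} gives the optimal bound $n/\al\le20$.

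Hou and Wang define the \emph{independence profile} $\delta_\al(K_r,\ell)$ as the infimum of all $d\in[0,1]$ such that every $K_r$-free graph on $n$ vertices with minimum degree greater than $dn$ has $\al\ge n/\ell$. They determined it for $\ell=r-1$ and asked for its values when $\ell>r-1$.

\begin{cor}\label{cor:profile}
Let $r\ge3$, $s=r-1$ and $\ell\ge s$. Then
\[
\delta_\al(K_r,\ell)\le
\begin{cases}
1-\dfrac{4k+2}{(3k+2)s}&\text{if }\ell<3s/2,\text{ where }k=\Big\lfloor\dfrac s{3s-2\ell}\Big\rfloor,\\[3mm]
1-\dfrac2s+\dfrac1\ell&\text{if }\ell\ge3s/2,
\end{cases}
\]
and equality holds whenever $r$ is odd.
\end{cor}

For instance, $\delta_\al(K_5,5)=11/16$, whereas \eqref{eq:F} and \eqref{eq:HW} both give only the upper bound $7/10$. We do not claim equality for even $r$.

\subsection*{Method and credit}

For graphs with $\al\le2$, Theorem~\ref{thm:main} follows from the Brandt--Thomass\'e classification of dense triangle-free graphs. Our contribution is to reduce the general case to this one.

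We take two ideas from \cite{HW}, which in turn builds on work of Lyle and of King. The first is the overlap bound \eqref{eq:overlap} in a minimal counterexample. The second is to set aside almost isolated pieces of the graph and to recover them by an independent transversal. In \cite{HW} the pieces are cliques and are found by averaging. Here they have independence number two, and the main difficulty is to show that they exist. We do this by discharging on an independent set. The starting point is the count of private neighbours behind \eqref{eq:F}. The local inequalities come from induced pentagons, in the spirit of Andr\'asfai, Erd\H os and S\'os \cite{AES}.

\section{Tools, and proofs of the corollaries}

The Andr\'asfai graph $\Gamma_j$ is the Cayley graph of $\mathbb Z_{3j-1}$ with connection set $\{j,\dots,2j-1\}$. It is triangle-free and $j$-regular, and $\al(\Gamma_j)=j$. We use three known results.

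\begin{itemize}
\item[(T1)] (Brandt and Thomass\'e \cite{BT}; see also \cite{LPR1,LPR2}.) Every maximal triangle-free graph on $N$ vertices with minimum degree greater than $N/3$ is a blow-up, with nonempty classes, of an Andr\'asfai graph or a Vega graph $H$. For each such $H$ there are an integer $j\ge1$ and nonnegative vertex weights of total $3j-1$ such that every neighbourhood has weight $j$. (For Vega graphs see \cite[Fact 4.2]{LPR1}.)

\item[(T2)] (Haxell \cite{H}; see \cite[Theorem 2]{GH}.) Let the vertex set of a graph be partitioned into independent sets $V_1,\dots,V_h$, and suppose that no independent set meets every $V_i$. Then for some $s\ge1$ there are $s$ of the classes and a set of at most $2(s-1)$ vertices such that every vertex of those classes has a neighbour in that set. (If a class is empty, this holds with $s=1$.)

\item[(T3)] (Brandt \cite{B10}; see \cite[Section 1]{LPR1}.) For $0<\theta\le1/3$ and $N\to\infty$, there are triangle-free graphs on $N$ vertices with $\al\le\theta N$ and $(\theta/2-o(1))N^2$ edges.
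\end{itemize}

The graphs in (T3) satisfy $\Delta\le\al\le\theta N$. Deleting $o(N)$ vertices of small degree therefore gives triangle-free graphs $F_\theta$, whose order we again call $N$, with $\al(F_\theta)\le(\theta+o(1))N$ and $\delta(F_\theta)\ge(\theta-o(1))N$.

The next consequence of (T1) uses the averaging argument of \cite[Section 2]{LPR1}.

\begin{lem}\label{lem:BT}
If $F$ is a triangle-free graph on $N$ vertices with $\delta(F)>\frac{k+1}{3k+2}N$, then $\al(F)\ge\frac k{3k-1}N$.
\end{lem}

\begin{proof}
By adding edges we may assume that $F$ is maximal triangle-free. Apply (T1) and choose one vertex from each class. The weighted average of their degrees is $jN/(3j-1)$. Hence $\delta(F)\le jN/(3j-1)\le\Delta(F)\le\al(F)$. The first inequality forces $j\le k$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:f}]
The upper bounds are \eqref{eq:F}, \eqref{eq:HW} and Theorem~\ref{thm:main}. The complement of $\Gamma_j$ has $n=3j-1$, $\al=2$, $\om=j$ and $\Delta+1=2j-1$. For $\frac{k+1}{2k+1}\le x\le\frac k{2k-1}$, the first term of the maximum is attained with $j=k$ and $D=k/x$. The second is attained with $j=k+1$ and $D=2k+1$. For $x\le1/2$, use the complements of the graphs $F_\theta$ with $\theta=x/(1+x)$ and $D=(1-\theta+o(1))N$.
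\end{proof}

Replacing vertices by cliques of equal size and taking disjoint unions gives examples with the same ratios and with $\Delta$ and $\al$ arbitrarily large.

\begin{proof}[Proof of Corollary~\ref{cor:profile}]
Let $G$ be $K_r$-free with $\al(G)<n/\ell$. Its complement has $\al\le s$, $\om<n/\ell$ and $\Delta+1=n-\delta(G)$.

Suppose that $\ell<3s/2$. The definition of $k$ says that $\frac{3k-1}{2k}\le\frac\ell s<\frac{3k+2}{2k+2}$. So $\frac{3k-1}{2k}\om<n/s$, and Theorem~\ref{thm:main} (or \eqref{eq:HW}, if $k=1$) gives $n-\delta(G)\ge\frac{(4k+2)n}{(3k+2)s}$. For even $s$, the join of $s/2$ copies of $\Gamma_{k+1}$ attains equality. It is $K_r$-free and has independence number $k+1<n/\ell$.

If $\ell\ge3s/2$, then \eqref{eq:F} gives $n-\delta(G)>2n/s-n/\ell$. For even $s$, take the join of $s/2$ copies of $F_\theta$ with $\theta<s/(2\ell)\le1/3$. For large $N$ it has $\al<n/\ell$ and $\delta/n\ge1-2(1-\theta)/s-o(1)$. Now let $\theta\to s/(2\ell)$.
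\end{proof}

\section{A minimal counterexample and its blocks}

The rest of the paper proves Theorem~\ref{thm:main}. Fix $k\ge2$ and put
\[
w=3k^2+2k,\qquad c=3k^2-k,\qquad D=(2k+1)(3k-1),\qquad a=\tfrac12(3k-1)(3k+2).
\]
Then $a=\frac{3k-1}{2k}w=\frac{3k+2}{4k+2}D$, and
\[
w=c+3k,\qquad D=w+c-1,\qquad 2a=2D-c=D+w-1,\qquad c\ge10.
\]
For $k=2$ we have $(w,c,D,a)=(16,10,25,20)$. We write $t^+=\max\{t,0\}$. Closed neighbourhoods of vertices and of sets are denoted by $N[\,\cdot\,]$.

Suppose that $G$ is a counterexample, and let $\Lambda$ be the maximum in Theorem~\ref{thm:main}. Give every vertex the weight $\nu=a/\Lambda$. \textbf{From now on $\#U$ is the cardinality of a set $U$, and $|U|=\nu\cdot\#U$ is its weight.} Every clique has weight at most $w$, every closed neighbourhood of a vertex has weight at most $D$, and $|V(G)|>a\,\al(G)$. Keeping $\nu$ fixed, replace $G$ by a minimal induced subgraph that satisfies the last inequality. Write $V=V(G)$ and $\al=\al(G)$.

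For an independent set $J$ and a set $U\subseteq V$, put
\[
\eta_U(J)=\nu\sum_{x\in U}\big(\#(N[x]\cap J)-1\big)^+ .
\]
If $J\neq\emptyset$, minimality gives $|V\sm N[J]|\le a(\al-\#J)$, so $|N[J]|\ge a\,\#J$. Therefore
\begin{equation}\label{eq:overlap}
\eta_V(J)=\sum_{u\in J}|N[u]|-|N[J]|\le(D-a)\,\#J=\frac c2\,\#J .
\end{equation}
In particular,
\begin{equation}\label{eq:codeg}
|N[x]\cap N[y]|\le c\qquad\text{for distinct nonadjacent vertices }x,y.
\end{equation}
We also have
\begin{equation}\label{eq:two}
\al(G[U])\le2\quad\Longrightarrow\quad|U|\le2a .
\end{equation}
Indeed, if $|U|>2a$, then the complement of $G[U]$ is triangle-free with minimum degree greater than $(1-\frac D{2a})\#U=\frac{k+1}{3k+2}\#U$. Lemma~\ref{lem:BT} then gives a clique in $G$ of weight greater than $\frac k{3k-1}\cdot 2a=w$, which is impossible.

\medskip
Put $\sigma=k+\frac54$. A \emph{block} is a set $B\subseteq V$ with $\al(G[B])\le2$ and $|B|>D+w-\sigma$. For a block $B$, let
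\[
\widehat B=\{z\in V: B\sm N[z]\text{ is a clique}\},
\]
where the empty set counts as a clique. Then $B\subseteq\widehat B$, and each $z\in\widehat B$ satisfies $|N[z]\cap B|\ge|B|-w>D-\sigma$. In particular,
\begin{equation}\label{eq:out}
|N[z]\sm B|<\sigma\qquad\text{for }z\in B.
\end{equation}
An independent triple $J\subseteq\widehat B$ would have
\[
\eta_B(J)\ge3(|B|-w)-|B|>2D-w-2\sigma=3c+k-\tfrac92>\tfrac32c,
\]
contrary to \eqref{eq:overlap}. So \eqref{eq:two} gives $|\widehat B|\le2a$.

Choose pairwise disjoint blocks $B_1,\dots,B_h$ and an independent set $I$ such that
\[
N[I]\cap B_i=\emptyset\quad\text{for all }i,\qquad\#I+2h=\al,
\]
with $h$ as large as possible. Such a choice exists, since we may take $h=0$ and a maximum independent set. Put $R=V\sm\bigcup_i\widehat B_i$. No block is a clique, so $I\subseteq R$. Moreover
\begin{equation}\label{eq:R}
|R|\ge|V|-2ah>a\,\#I .
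\end{equation}

Call an independent set $Z\subseteq R$ \emph{admissible} if either
\begin{itemize}
\item $\#Z\le3$, or
\item $\#Z=4$, and the vertices of $R$ that lie in $N[z]$ for at least two $z\in Z$ have total weight at least $6$.
\end{itemize}

\begin{lem}\label{lem:extend}
Every admissible set $Z$ extends to an independent set by adding two vertices from each $B_i$.
\end{lem}

\begin{proof}
Take a counterexample with $t=\#Z$ minimal. Form an auxiliary graph whose $i$th class consists of the independent pairs in $B_i\sm N[Z]$. Join two pairs from different classes if $G$ has an edge between them. By (T2), there are $s\ge1$ classes that are dominated by at most $2(s-1)$ pairs. Let $U$ be the union of the $s$ corresponding blocks.

For each vertex of a dominating pair take its neighbours outside its own block, and let $Y$ be the union of these sets. Then $|Y|\le4\sigma(s-1)$ by \eqref{eq:out}. For each $B_i\subseteq U$, the set $B_i\sm(N[Z]\cup Y)$ is a clique. Hence
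\begin{equation}\label{eq:hax}
|N[Z]\cap U|>s(D-\sigma)-4\sigma(s-1)=D-\sigma+(s-1)(D-5\sigma).
\end{equation}
Note that $D\ge7\sigma+2$, because $D-7\sigma-2=6k(k-1)-\frac{47}4$. Thus $t\ne0$. Suppose that $Z=\{z\}$. If $s=1$, then $Y=\emptyset$ and $z\in\widehat B_i$ for some $i$, contrary to $z\in R$. If $s\ge2$, the right side of \eqref{eq:hax} exceeds $D$, which is also impossible. So $t\ge2$.

For $Z'\subseteq Z$ write $e(Z')=\sum_{z\in Z'}|N[z]\cap U|$. Let $\#Z'=t-1$. By minimality, $Z'$ extends to an independent set $J$ by adding two vertices from each $B_i\subseteq U$. The closed neighbourhoods of these two vertices cover $B_i$. Each of them misses only a clique of $B_i$, so they overlap inside $B_i$ in weight at least $|B_i|-2w>c-1-\sigma$. Hence $\eta_U(J)\ge e(Z')+s(c-1-\sigma)$. Applying \eqref{eq:overlap} to $J$ gives
\[
e(Z')+\eta_R(Z')\le\tfrac c2(t-1)+s(\sigma+1).
\]
Sum this over the $t$ choices of $Z'$ and divide by $t-1$. If $t=4$, admissibility gives $\sum_{Z'}\eta_R(Z')\ge12$. We obtain
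\[
e(Z)\le C_t+2(s-1)(\sigma+1),
\]
where
\begin{align*}
C_2&=c+2(\sigma+1)=3k^2+k+\tfrac92,\\
C_3&=\tfrac32c+\tfrac32(\sigma+1)=\tfrac92k^2+\tfrac{27}8,\\
C_4&=2c+\tfrac43(\sigma+1)-4=6k^2-\tfrac23k-1 .
\end{align*}
For $k\ge2$, each of these is at most $6k^2-\frac94=D-\sigma$. Since $2(\sigma+1)\le D-5\sigma$, this contradicts \eqref{eq:hax}.
\end{proof}

If $Z$ is admissible, then $I\sm N[Z]$, the set $Z$ and the $2h$ vertices given by Lemma~\ref{lem:extend} together form an independent set. As $\#I+2h=\al$, we conclude that
\begin{equation}\label{eq:opt}
\#Z\le\#(N[Z]\cap I)\qquad\text{for every admissible }Z.
\end{equation}

\section{Private cliques and charges}

By \eqref{eq:opt}, every $x\in R$ has $N[x]\cap I\neq\emptyset$. For distinct $u,v\in I$, put
\begin{gather*}
Q_u=\{x\in R:N[x]\cap I=\{u\}\},\qquad M_{uv}=\{x\in R:N[x]\cap I=\{u,v\}\},\\
M_u=\bigcup_{v\ne u}M_{uv},\qquad W_{uv}=Q_u\cup Q_v\cup M_{uv}.
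\end{gather*}
Again by \eqref{eq:opt}, each $Q_u$ is a clique and $\al(G[W_{uv}])\le2$. Thus
\begin{equation}\label{eq:dom}
W_{uv}\subseteq N[p]\cup N[p']\qquad\text{for every independent pair }\{p,p'\}\subseteq W_{uv}.
\end{equation}
If $W_{uv}$ were a block, we could take it as $B_{h+1}$ and delete $u,v$ from $I$. So the maximality of $h$ gives
\begin{equation}\label{eq:noblock}
|W_{uv}|\le D+w-\sigma .
\end{equation}

Let $K_u$ be the set of vertices of $M_u$ that are adjacent to every vertex of $Q_u$. Define
\[
q_u=|Q_u|,\qquad\delta_u=w-q_u\ge0,\qquad\gamma_u=\delta_u-|K_u|,\qquad\pi_u=\Big(1-\frac{\delta_u}{3k}\Big)^+ .
\]
Note that $D-q_u=c-1+\delta_u$. Call $u$ \emph{large} if $\pi_u>0$. In that case $q_u=c+3k\pi_u>c$, so $Q_u\cup K_u$ is a clique by \eqref{eq:codeg}. Hence $\gamma_u\ge0$ for large $u$. Next put
\begin{gather*}
n_{uv}=|M_{uv}\sm K_v|,\qquad m_{uv}=m_{vu}=|M_{uv}\sm(K_u\cup K_v)|,\qquad\rho_{uv}=\pi_vm_{uv},\\
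S_u=\sum_{v\ne u}\rho_{uv},\qquad E_u=D-q_u-\sum_{v\ne u}\pi_vn_{uv}.
\end{gather*}
We have $D-q_u\ge|M_u|\ge\sum_vn_{uv}$, $n_{uv}\ge m_{uv}$ and $\sum_v(n_{uv}-m_{uv})\le|K_u|$. Consequently
\begin{gather}
E_u\ge\sum_{v\ne u}(1-\pi_v)m_{uv}\ge0,\label{eq:E}\\
c-1+\gamma_u-E_u\le S_u\le D-q_u-E_u.\label{eq:S}
\end{gather}
The \emph{charge} of $u\in I$ is
\[
X_u=E_u-\pi_u(k+1-\gamma_u).
\]

\begin{lem}\label{lem:negative}
$\sum_{u\in I}X_u<0$.
\end{lem}

\begin{proof}
Let $\lambda_u=D-q_u-|M_u|\ge0$. Share the weight of each $x\in R$ equally among the members of $N[x]\cap I$. This gives
\[
|R|\le\sum_u\Big(q_u+\frac{|M_u|}2+\frac{\lambda_u}3\Big)=a\,\#I-\frac12\sum_u\Big(\delta_u+\frac{\lambda_u}3-1\Big).
\]
By \eqref{eq:R}, the last sum is negative. Since $\sum_un_{uv}=|M_v|-|K_v|$, changing the order of summation gives
\[
\sum_uE_u=\sum_v\big[(1-\pi_v)(c-1+\delta_v)+\pi_v(\lambda_v+|K_v|)\big].
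\]
Now use $|K_v|+\gamma_v=\delta_v$, $c+k=3k^2$ and $3k(1-\pi_v)\le\delta_v$, together with $k+1\ge3$:
\[
\sum_vX_v=\sum_v\big[3k^2(1-\pi_v)+\delta_v+\pi_v\lambda_v-(k+1)\big]
\le(k+1)\sum_v\Big(\delta_v+\frac{\lambda_v}3-1\Big)<0.\qedhere
\]
\end{proof}

We shall reach a contradiction by showing that the total charge is nonnegative.

\section{Two local inequalities}

\begin{lem}\label{lem:cover}
Let $v$ be large, let $U\subseteq M_v\sm K_v$, and let $C$ be a clique in $P=Q_v\cup U$. Then
\[
|P\sm C|\ge\max\{\pi_v|U|,\ |U|-\delta_v\}.
\]
\end{lem}

\begin{proof}
Since $|C|\le w$, we have $|P\sm C|\ge|U|-\delta_v$. If $|U|\ge3k$, this is at least $\pi_v|U|$. If $C\subseteq Q_v$, then $|P\sm C|\ge|U|$. In the remaining case, $|U|<3k$ and there is a vertex $p\in C\cap U$. It has a non-neighbour in $Q_v$, so $|C\cap Q_v|\le c$ by \eqref{eq:codeg}. Then $|P\sm C|\ge q_v-c=3k\pi_v\ge\pi_v|U|$.
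\end{proof}

Call distinct $u,v\in I$ \emph{partners} if both are large and $m_{uv}>0$.

\begin{lem}\label{lem:local}
Let $u$ and $v$ be partners. Then
\begin{equation}\label{eq:I}
E_v\ge3k\pi_v+1-E_u-\gamma_u+S_u-2\rho_{uv}.
\end{equation}
Moreover, every partner $v'\ne v$ of $u$ satisfies
\begin{equation}\label{eq:II}
q_u+m_{uv'}+2\max\{\rho_{uv'},\ m_{uv'}-\delta_{v'}\}\le3c .
\end{equation}
\end{lem}

\begin{proof}
Choose $x\in M_{uv}\sm(K_u\cup K_v)$, and choose non-neighbours $y\in Q_u$ and $z\in Q_v$ of $x$. Write $A=N[x]\cup N[z]$. We first prove three statements for each large $v'\in I\sm\{u,v\}$.

\medskip\noindent
(a) \emph{The set $(Q_{v'}\cup M_{uv'})\sm N[y]$ is a clique.}

This holds because $\al(G[W_{uv'}])\le2$.

\medskip\noindent
(b) \emph{The sets $(Q_{v'}\cup M_{uv'})\sm A$ and $(Q_{v'}\cup M_{vv'})\sm A$ are cliques.}

Suppose that the first set contains an independent pair $\{p,p'\}$. By \eqref{eq:dom}, $Q_u$ is contained both in $A$ and in $N[p]\cup N[p']$. As $q_u>c>6$, the independent set $\{x,z,p,p'\}$ is admissible. Its closed neighbourhood meets $I$ only in $u,v,v'$, contrary to \eqref{eq:opt}. For the second set, use $Q_v$ in place of $Q_u$.

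\medskip\noindent
(c) \emph{The set $P=Q_{v'}\cup((M_{uv'}\cup M_{vv'})\sm K_{v'})$ satisfies $|P\cap A|\ge\pi_{v'}(n_{uv'}+n_{vv'})$.}

Suppose first that $|Q_{v'}\sm A|\ge6$. By (b), each vertex of $Q_{v'}\sm A$ is adjacent to all other vertices of $P\sm A$. An independent pair $\{p,p'\}\subseteq P\sm A$ would therefore make $\{x,z,p,p'\}$ admissible, again contrary to \eqref{eq:opt}. So $P\sm A$ is a clique, and Lemma~\ref{lem:cover} gives (c).

Otherwise $|P\cap A|>q_{v'}-6$. With $\pi=\pi_{v'}$ we have
\[
q_{v'}-6-\pi(D-q_{v'})=(1-\pi)c+\pi+3k\pi^2-6\ge4-9\pi+6\pi^2>0.
\]
Since $n_{uv'}+n_{vv'}\le D-q_{v'}$, this proves (c).

\medskip\noindent
\emph{Proof of \eqref{eq:I}.} For each large $v'\ne u,v$, put $P_{v'}=Q_{v'}\cup(M_{uv'}\sm(K_u\cup K_{v'}))$. By (a), (b) and Lemma~\ref{lem:cover},
\begin{equation}\label{eq:P}
\min\{|P_{v'}\cap N[y]|,\ |P_{v'}\cap A|\}\ge\max\{\rho_{uv'},\ m_{uv'}-\delta_{v'}\}.
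\end{equation}
The sets $Q_u\cup K_u$, $Q_v$ and $P_{v'}$ are pairwise disjoint, and $Q_u\cup K_u\subseteq N[y]$. Hence
\begin{equation}\label{eq:y}
|N[y]\cap Q_v|\le D-q_u-|K_u|-(S_u-\rho_{uv})=c-1+\gamma_u-S_u+\rho_{uv}.
\end{equation}
Next, $W_{uv}\subseteq A$ and $Q_v\subseteq N[z]$. The sets $P$ in (c) are disjoint from each other and from $W_{uv}$. Therefore
\[
2D\ge|N[x]|+|N[z]|\ge q_u+q_v+|M_{uv}|+|N[x]\cap Q_v|+\sum_{v'\ne u,v}\pi_{v'}(n_{uv'}+n_{vv'}).
\]
Also $|M_{uv}|\ge(n_{uv}-m_{uv})+n_{vu}\ge\pi_vn_{uv}-\rho_{uv}+\pi_un_{vu}$. By the definitions of $E_u$ and $E_v$, it follows that
\begin{equation}\label{eq:x}
|N[x]\cap Q_v|\le E_u+E_v+\rho_{uv}.
\end{equation}
By \eqref{eq:dom}, $Q_v\subseteq N[x]\cup N[y]$. So the right sides of \eqref{eq:y} and \eqref{eq:x} sum to at least $q_v=c+3k\pi_v$. This is \eqref{eq:I}.

\medskip\noindent
\emph{Proof of \eqref{eq:II}.} The triples $J_1=\{u,z,v'\}$ and $J_2=\{x,y,v'\}$ are independent, so $\eta_V(J_1)+\eta_V(J_2)\le3c$ by \eqref{eq:overlap}. Since $Q_u\subseteq N[u]\cap N[y]\cap A$, the set $Q_u$ contributes at least $q_u$ to this sum. Since $P_{v'}\subseteq N[v']$, the set $P_{v'}$ contributes at least
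\[
|P_{v'}\cap N[u]|+|P_{v'}\cap N[y]|+|P_{v'}\cap A|.
\]
The first term equals $m_{uv'}$, and \eqref{eq:P} bounds the other two.
\end{proof}

\section{Discharging}

A vertex $u\in I$ that is not large has $X_u=E_u\ge0$. Call $\{u,v\}$ an \emph{isolated pair} if each of $u,v$ is the only partner of the other.

\begin{lem}\label{lem:pair}
Every isolated pair $\{u,v\}$ satisfies $X_u+X_v\ge0$.
\end{lem}

\begin{proof}
Let $m=m_{uv}$ and $\xi=\delta_u+\delta_v$, so that $\pi_u+\pi_v=2-\xi/(3k)$. By \eqref{eq:S} and $\gamma_u\ge0$, we have $X_u\ge c-1-\pi_vm-(k+1)\pi_u$, and symmetrically for $v$. By \eqref{eq:noblock}, $2w-\xi+m\le D+w-\sigma$, that is, $m+k+1\le c-\frac54+\xi$. Hence
\[
X_u+X_v\ge2(c-1)-\Big(2-\frac\xi{3k}\Big)\Big(c-\frac54+\xi\Big)
=\frac12+\Big(\frac{c-5/4}{3k}-2\Big)\xi+\frac{\xi^2}{3k}.
\]
For $k\ge3$ all coefficients are positive. For $k=2$ the right side is $\frac12-\frac{13}{24}\xi+\frac16\xi^2$, which has negative discriminant.
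\end{proof}

Outside the isolated pairs we redistribute charge by the following rule.
\begin{quote}
Every large vertex $v$ sends the amount $\pi_um_{uv}X_v^+/S_v$ to each of its partners $u$.
\end{quote}
A vertex $v$ that has a partner has $S_v>0$ and sends $X_v^+$ in total. So vertices with nonnegative charge keep nonnegative charge. To contradict Lemma~\ref{lem:negative}, it remains to show that each $u$ that has $X_u<0$ and is not in an isolated pair receives at least $-X_u$.

Fix such a vertex $u$. It is large. Put $d=-X_u/\pi_u>0$, and abbreviate $S=S_u$, $m_v=m_{uv}$ and $\rho_v=\rho_{uv}=\pi_vm_v$. All sums over $v$ below run over the partners of $u$, so $\sum_v\rho_v=S$. We have $0\le E_u=\pi_u(k+1-\gamma_u-d)$. Together with \eqref{eq:E} and \eqref{eq:S}, this gives
\begin{gather}
0\le\sum_v(m_v-\rho_v)\le E_u+\gamma_u\le k+1-d,\label{eq:d1}\\
S\ge c-1-\pi_u(k+1-d)\ge c-k-2+d>0.\label{eq:d2}
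\end{gather}
In particular, $u$ has a partner.

\subsection*{No partner accounts for almost all of $S$}

Suppose that $u$ has only one partner $v$. Then $v$ has a partner other than $u$. Applying \eqref{eq:II} at $v$ gives $q_v+3m_v-2\delta_u\le3c$, that is, $m_v\le\frac23c-k\pi_v+2k(1-\pi_u)$. The function $\pi(\frac23c-k\pi)$ increases on $[0,1]$, so
\[
S=\pi_vm_v\le\tfrac23c-k+2k(1-\pi_u).
\]
On the other hand, \eqref{eq:d2} gives $S>c-k-2+(k+1)(1-\pi_u)$. Together these imply $c/3<k+1$, which is false for $k\ge2$.

So $u$ has at least two partners, and \eqref{eq:II} applies to each of them. It gives $3\rho_v\le3c-q_u=2c-3k\pi_u$. Put $\tau=S-\max_v\rho_v$. Then \eqref{eq:d2} yields
\begin{equation}\label{eq:tau}
\tau\ge\frac c3-1+\pi_u(d-1)\ge\frac c3-2 .
\end{equation}

\subsection*{The amount received}

Define
\[
b_v=d-k+(2k-1)\pi_v+S-2\rho_v,\qquad g(\pi)=w-1-(4k+1)\pi .
\]
The function $g$ is positive on $[0,1]$. By \eqref{eq:I} and \eqref{eq:d1}, we have $E_v-(k+1)\pi_v\ge b_v$. Hence $X_v\ge b_v$, and \eqref{eq:S} gives $0<S_v\le g(\pi_v)-b_v$. So $u$ receives at least $\pi_u\Psi$, where
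\[
\Psi=\sum_v\frac{m_vb_v^+}{g(\pi_v)-b_v}\ \ge\ \sum_v\frac{\rho_vb_v^+}{\pi_v\,g(\pi_v)} .
\]
It remains to prove that $\Psi\ge d$. This is an elementary consequence of \eqref{eq:d1}--\eqref{eq:tau}.

\subsection*{The case $k\ge3$}

Here $w-1\ge2(4k+1)$, so $\pi g(\pi)\le g(1)=c-k-2$ on $[0,1]$. Put $t=d+k-1$. By \eqref{eq:d1} and \eqref{eq:tau}, $t\le2k\le c/3-2\le\tau$. We claim that
\begin{equation}\label{eq:quad}
\sum_v\rho_v(t+S-2\rho_v)^+\ge t(S-t).
\end{equation}
This is clear if every $\rho_v\le S/2$. Otherwise put $\xi=S-2\tau>0$. One partner has $\rho_v=\tau+\xi$, and the values $\rho_v$ of the others sum to $\tau$. So the left side of \eqref{eq:quad} is at least $(\tau+\xi)(t-\xi)^++\tau(t+\xi)$. If $\xi\le t$, this equals $tS-\xi^2\ge t(S-t)$. If $\xi>t$, it equals $t(S-t)+(\tau-t)(\xi-t)\ge t(S-t)$. This proves \eqref{eq:quad}.

Now $b_v=t+S-2\rho_v-(2k-1)(1-\pi_v)$. By \eqref{eq:d1}, $\sum_v\rho_v(1-\pi_v)\le k+1-d$. By \eqref{eq:d2}, $S-t\ge c-2k-1$. Therefore
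\begin{align*}
\sum_v\rho_vb_v^+&\ge(d+k-1)(c-2k-1)-(2k-1)(k+1-d)\\
&=(c-2)d+(k-1)(3k^2-3k-1)-(2k-1)(k+1)\\
&\ge(c-2)d+4k^2-7k-1\ \ge\ (c-k-2)d,
\end{align*}
where we used $k-1\ge2$. Hence $\Psi\ge d$.

\subsection*{The case $k=2$}

Now $g(\pi)=15-9\pi$ and $\pi g(\pi)\le25/4$. Also
\[
b_v=d-2+3\pi_v+S-2\rho_v,\qquad d\le3,\qquad S\ge6+d,\qquad\sum_vm_v\le S+3-d,\qquad\tau\ge\tfrac43 .
\]
Suppose first that every $\rho_v\le S/2$. By the Cauchy--Schwarz inequality,
\[
\sum_v\rho_v\pi_v=\sum_v\frac{\rho_v^2}{m_v}\ge\frac{S^2}{S+3-d}\ge\frac{6+d}9\,S .
\]
So $\sum_v\rho_vb_v\ge S(d-2+\frac{6+d}3)=\frac43dS\ge8d$, and $\Psi\ge\frac4{25}\cdot8d>d$.

Suppose now that one partner has $\rho_v>S/2$, and denote its parameters by $m_1,\rho_1,\pi_1$. We merge the other partners. Let $m_2$ be the sum of their values $m_v$, and put $\rho_2=\tau$ and $\pi_2=\rho_2/m_2$. Then $\rho_1>\rho_2\ge\frac43$. For $i=1,2$ put $b_i=d-2+3\pi_i+S-2\rho_i$. We claim that
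\begin{equation}\label{eq:merge}
\Psi\ge\sum_{i=1}^2\frac{m_ib_i^+}{15-9\pi_i-b_i},
\end{equation}
with positive denominators.

To see this, let $\kappa=d-2+S-2\tau>-2$. Each merged partner has $b_v\ge\kappa+3\pi_v$. So $15-\kappa-12\pi_v>0$, and the term of $v$ in $\Psi$ is at least $m_v\phi(\pi_v)^+$, where
\[
\phi(\pi)=\frac{\kappa+3\pi}{15-\kappa-12\pi}=-\frac14+\frac{3(\kappa+5)}{4(15-\kappa-12\pi)} .
\]
The function $\phi^+$ is convex on the interval where the denominator is positive. Since $\pi_2$ is the $m_v$-weighted mean of the merged values $\pi_v$, and $b_2=\kappa+3\pi_2$, Jensen's inequality gives \eqref{eq:merge}.

\medskip\noindent
\emph{Subcase 1: $b_i\ge2d+\frac78$ for some $i$.} We show that the $i$th term of \eqref{eq:merge} is at least $d$. Drop the index and write $b=2d+\beta$. Then $\beta\ge\frac78$, and $\beta\ge4+3\pi-2\rho$ because $S\ge6+d$. We need $b(m+d)\ge d(15-9\pi)$. By the AM--GM inequality,
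\[
b(m+d)=d(2m+\beta)+2d^2+\beta m\ge d\big(2m+\beta+2\sqrt{2\beta m}\big).
\]
So it suffices to show that
\[
2m+9\pi+\beta+2\sqrt{2\beta m}\ge15 .
\]
If $\rho\ge2$, then $2m+9\pi\ge2\sqrt{18\rho}\ge12$, and $2\sqrt{2\beta m}\ge2\sqrt{7/2}>3$ since $m\ge\rho$. If $\frac43\le\rho<2$, then $\beta\ge3\pi$. In this case $2m+9\pi+\beta\ge2\sqrt{24\rho}>11$ and $2\sqrt{2\beta m}\ge2\sqrt{6\rho}>5$.

\medskip\noindent
\emph{Subcase 2: $b_1,b_2<2d+\frac78$.} Put $L=S-d\ge6$ and $t_i=2m_i-3$. Then $b_i=2d+L-2-t_i\pi_i$, so $t_i\pi_i>L-\frac{23}8>0$. Since $m_1+m_2\le L+3$, we have $t_1+t_2\le2L$. Hence
\[
\sum_i\frac{m_i}{t_i}=1+\frac32\Big(\frac1{t_1}+\frac1{t_2}\Big)\ge1+\frac3L ,
\]
and so
\[
\sum_i\frac{m_i}{t_i}\,b_i\ge(2d+L-2)\Big(1+\frac3L\Big)-S=d\Big(1+\frac6L\Big)+1-\frac6L\ge d\Big(1+\frac6L\Big).
\]
Using \eqref{eq:merge}, the bound $\pi g(\pi)\le25/4$ and the identity $\rho_i=(t_i\pi_i)\,m_i/t_i$, we get
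\[
\Psi\ge\frac4{25}\sum_i\rho_ib_i^+\ge\frac4{25}\Big(L-\frac{23}8\Big)\Big(1+\frac6L\Big)d\ge d .
\]
The last step holds because $(L-\frac{23}8)(1+\frac6L)=L+\frac{25}8-\frac{69}{4L}$ is increasing in $L$ and equals $\frac{25}4$ at $L=6$.

\medskip
Thus $\Psi\ge d$ in all cases, and $u$ receives at least $\pi_ud=-X_u$. After discharging, every vertex outside the isolated pairs has nonnegative charge. With Lemma~\ref{lem:pair} this gives $\sum_uX_u\ge0$, contrary to Lemma~\ref{lem:negative}. This proves Theorem~\ref{thm:main}.\qed

\begin{thebibliography}{99}

\bibitem{AES} B. Andr\'asfai, P. Erd\H os and V. T. S\'os, On the connection between chromatic number, maximal clique and minimal degree of a graph, \emph{Discrete Math.} 8 (1974), 205--218.

\bibitem{B01} S. Brandt, \emph{Dense graphs with bounded clique number}, Habilitation thesis, Freie Universit\"at Berlin, 2001.

\bibitem{B10} S. Brandt, Triangle-free graphs whose independence number equals the degree, \emph{Discrete Math.} 310 (2010), 662--669.

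\bibitem{BT} S. Brandt and S. Thomass\'e, Dense triangle-free graphs are four-colorable: a solution to the Erd\H os--Simonovits problem, manuscript.

\bibitem{F78} S. Fajtlowicz, On the size of independent sets in graphs, \emph{Congr. Numer.} 21 (1978), 269--274.

\bibitem{F84} S. Fajtlowicz, Independence, clique size and maximum degree, \emph{Combinatorica} 4 (1984), 35--38.

\bibitem{GH} A. Graf and P. Haxell, Finding independent transversals efficiently, arXiv:1811.02687.

\bibitem{H} P. Haxell, A note on vertex list colouring, \emph{Combin. Probab. Comput.} 10 (2001), 345--347.

\bibitem{HW} X. Hou and X. Wang, Independence number, clique number, and maximum degree, arXiv:2611.27126.

\bibitem{LPR1} T. {\L}uczak, J. Polcyn and C. Reiher, Andr\'asfai and Vega graphs in Ramsey--Tur\'an theory, \emph{J. Graph Theory} 98 (2021); arXiv:2002.01498.

\bibitem{LPR2} T. {\L}uczak, J. Polcyn and C. Reiher, Strong Brandt--Thomass\'e theorems, arXiv:2406.10745.

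\end{thebibliography}
\end{document}
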